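\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ury}{\mathfrak{U}}
\newcommand{\UU}{\mathbb{U}}

\begin{document}

\title[Definable Functions in the Urysohn Sphere]{Definable Functions in the Urysohn Sphere: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldbring showed that a definable function $\Ury^n\to\Ury$ on the Urysohn sphere has relatively compact range unless it is a coordinate projection. We give a short proof of the full form of this theorem. It treats all $n$ at once, by moving an arbitrary tuple along an explicit path until its coordinates are at distance $1$ from one another and from the parameters. We end by observing that a definable function with relatively compact range can be injective.
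\end{abstract}

\maketitle

\section{Introduction}

A first test of our understanding of a structure is whether we can describe its definable functions. In continuous logic, a natural structure to start with is the \emph{Urysohn sphere} $\Ury$. This complete separable metric space of diameter $1$ is characterized by two properties. It contains a copy of each separable metric space of diameter at most $1$ (\emph{universality}), and each of its finite partial isometries extends to a global one (\emph{ultrahomogeneity}).

The model theory of $\Ury$ has been developed by Henson, Usvyatsov \cite{Usvy}, Ealy and Goldbring \cite{EG}, and Conant and Terry \cite{CT}, among others. Goldbring \cite[Theorem 2.4]{Gold} proved that an $A$-definable function is either a projection or has compact range inside $\bar A$, where the range is computed in a saturated extension $\UU$ of $\Ury$. His is the only earlier proof that we know. (Numbering and comparisons refer to the arXiv version of \cite{Gold}.) It first shows that complements of countable unions of small balls in $\UU^n$ are path-connected and derives the case $n=1$. It then inducts on $n$, using three more connectedness arguments.

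In Section 2 we replace all of this by one path. We push the coordinates of a tuple in $n$ different directions, so that at time $t$ they are at distance at least $t$ from one another and from $\bar A$. For $t>0$, the function must either return a point of $\bar A$ or select exactly one coordinate, and by continuity it cannot switch between these options. At time $1$, all tuples look the same over $\bar A$. There is no induction on $n$, and the only space that we need to be connected is the interval $(0,1]$. Section 3, which is independent of the proof, answers the two questions at the end of \cite{Gold}.

The idea of combining Henson's description of definable closure with connectedness comes from \cite{Gold}. Separating tuples in the Urysohn sphere by increasing distances is also a known device; Ibarluc\'ia \cite{Ib}, for instance, uses it for another purpose. Our contribution is the path that separates all coordinates at once and always ends in the same type. The two lemmas that we use are known, and we include their proofs.

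\bigskip

\noindent\textbf{Notations and Background}

\medskip

The signature of $\Ury$ contains only the metric $d\leq 1$. We fix an $\omega_1$-saturated elementary extension $\UU$ of $\Ury$; like every metric structure, it is complete. A bar denotes closure, finite products carry the maximum metric, and $\pi_1,\ldots,\pi_n\colon\UU^n\to\UU$ are the coordinate projections.

Let $A\subseteq\Ury$. A function $f\colon\Ury^n\to\Ury$ is \emph{$A$-definable} if $d(f(x),y)$ is the uniform limit of a sequence of formulae $\varphi_l(x,y)$ with parameters in $A$. Discarding unused parameters, we assume throughout that $A$ is countable. We quote only the following two facts, both of which are also background in \cite{Gold}.

First, on $\UU^{n+1}$ the same formulae converge uniformly to $d(\tilde f(x),y)$ for a continuous function $\tilde f\colon\UU^n\to\UU$ extending $f$, called its \emph{natural extension} \cite[Section 9]{BBHU}.

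Second, $\operatorname{Th}(\Ury)$ has quantifier elimination \cite{Usvy}, so every isometry between subsets of $\UU$ is an elementary map. In particular, let $\sigma$ be such an isometry which fixes $A$ pointwise and is defined at $x_1,\ldots,x_n$ and at $y=\tilde f(x)$. Then $\sigma$ preserves each value $\varphi_l(x,y)$, and hence their limit $0$. That is,
\begin{equation}\label{E:inv}
\tilde f(\sigma(x_1),\ldots,\sigma(x_n))=\sigma(\tilde f(x)).
\end{equation}

\section{The Structure Theorem}

We begin with the two standard lemmas. The first is recorded in \cite[Section 3]{CT}.

\begin{lemma}\label{L:ext}
Let $X\subseteq\UU$, and let $Y$ be a separable metric space of diameter at most $1$ having $X$ as a subspace. Then some isometric embedding $Y\to\UU$ fixes $X$ pointwise.
\end{lemma}

\begin{proof}
Take a countable dense $Y_0\subseteq Y$ such that $X_0=X\cap Y_0$ is dense in $X$, and an isometric embedding $j\colon Y_0\to\Ury$. The isometry $j^{-1}\colon j(X_0)\to X_0$ is elementary, so by saturation it extends to an elementary map $h\colon j(Y_0)\to\UU$. Now extend $h\circ j$ to $Y$ by continuity.
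\end{proof}

The second lemma is due to Henson; see \cite[Fact 5.3]{EG}.

\begin{lemma}\label{L:dcl}
If $f\colon\Ury^n\to\Ury$ is $A$-definable and $x\in\UU^n$, then $\tilde f(x)$ belongs to $X=\bar A\cup\{x_1,\ldots,x_n\}$.
\end{lemma}

\begin{proof}
Suppose that $c=\tilde f(x)\notin X$. As $X$ is closed, there is $r\in(0,1]$ with $r\leq d(c,b)$ for all $b\in X$. Add a point $c'$ to $X\cup\{c\}$, setting $d(c',c)=r$ and $d(c',b)=d(c,b)$ for $b\in X$. By the choice of $r$ this is a metric, and by Lemma \ref{L:ext} we may take $c'\in\UU$. Applying \eqref{E:inv} to the isometry that fixes $X$ and sends $c$ to $c'$ gives $\tilde f(x)=c'\neq c$, a contradiction.
\end{proof}

\begin{thm}[Goldbring]\label{T:main}
Let $f\colon\Ury^n\to\Ury$ be $A$-definable. Then one of the following holds:
\begin{enumerate}
\item $\tilde f(\UU^n)$ is compact and contained in $\bar A$;
\item $\tilde f$ is one of the projections $\pi_1,\ldots,\pi_n$.
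\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{L:dcl}, the closed sets
\[
F_0=\tilde f^{-1}(\bar A),\qquad F_i=\{x\in\UU^n \mid \tilde f(x)=x_i\}\quad(1\leq i\leq n)
\]
cover $\UU^n$. A tuple whose coordinates are distinct and outside $\bar A$ lies in exactly one of them. We show that one of these sets is all of $\UU^n$.

Fix $x\in\UU^n$ and let $X=\bar A\cup\{x_1,\ldots,x_n\}$. By Lemma \ref{L:ext}, we may regard $X\times[0,1]^n$, with the maximum metric, as a subspace of $\UU$ in which $(b,0)=b$ for all $b\in X$. Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb R^n$, and put
\[
x_i(t)=(x_i,te_i)\in\UU\qquad(0\leq t\leq1).
\]
Then $x(t)=(x_1(t),\ldots,x_n(t))$ is a continuous path in $\UU^n$ with $x(0)=x$, and
\begin{equation}\label{E:sep}
d(x_i(t),a)\geq t\quad(a\in\bar A),\qquad d(x_i(t),x_j(t))\geq t\quad(i\neq j).
\end{equation}
So for $t>0$, the tuple $x(t)$ lies in exactly one $F_k$. This partitions the connected space $(0,1]$ into finitely many relatively closed sets, so $k$ is the same for all $t>0$. As $F_k$ is closed, it contains $x$ too. Thus \emph{$x$ lies in the unique $F_k$ that contains $x(1)$}.

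This $k$ does not depend on $x$. Indeed, at $t=1$ all the distances in \eqref{E:sep} equal $1$. So if we carry out the construction for another tuple $x'$, the map that fixes $\bar A$ and sends each $x_i(1)$ to $x_i'(1)$ is an isometry. Its domain contains $\tilde f(x(1))$, and \eqref{E:inv} gives $x'(1)\in F_k$. Hence $F_k=\UU^n$. If $k\geq1$, this says that $\tilde f=\pi_k$.

If $k=0$, then $\tilde f(\UU^n)\subseteq\bar A$, and only compactness remains. Let $(x^m)$ be a sequence in $\UU^n$. Passing to a subsequence, we may assume that each of the countably many sequences $(\varphi_l(x^m,a))_m$, for $l<\omega$ and $a\in A$, converges. By saturation, there is $x\in\UU^n$ with $\varphi_l(x,a)=\lim_m\varphi_l(x^m,a)$ for all $l$ and $a$. Since the $\varphi_l$ converge uniformly, $d(\tilde f(x^m),a)\to d(\tilde f(x),a)$ for every $a\in A$, and hence for every $a\in\bar A$. Taking $a=\tilde f(x)$ gives $\tilde f(x^m)\to\tilde f(x)$. Thus $\tilde f(\UU^n)$ is compact.
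\end{proof}

\begin{rmk}
Quantifier elimination and the conclusion of Lemma \ref{L:dcl} do not by themselves imply the theorem. Both hold in an infinite set with the discrete metric. There, the function that sends $(x_1,x_2,x_3)$ to $x_3$ if $x_1=x_2$, and to $x_1$ otherwise, is definable and surjective but is not a projection. It is the path $x(t)$ that rules out such definitions by cases in $\Ury$.
\end{rmk}

\section{Functions with Compact Range}

Questions 4.7 and 4.8 of \cite{Gold} ask whether every definable function other than a projection is constant, and whether the identity is the only definable injection $\Ury\to\Ury$. The following example answers both in the negative.

\begin{prop}
Let $A$ be a countable dense subset of $\Ury$. For each $n\geq1$, there is an $A$-definable injection $f\colon\Ury^n\to\Ury$ with relatively compact range.
\end{prop}

\begin{proof}
Let $Q=[0,1]^{\{1,\ldots,n\}\times A}$ with the product topology, and define $\delta\colon\Ury^n\to Q$ by $\delta(x)=(d(x_i,a))_{i,a}$. Since $A$ is dense, $\delta$ is injective. Since $Q$ is compact and metrizable, universality provides a continuous injection $g\colon Q\to\Ury$. Then $f=g\circ\delta$ is injective, and its range lies in the compact set $g(Q)$.

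To see that $f$ is $A$-definable, fix $\epsilon>0$ and a finite $A_0\subseteq A$ such that every point of $g(Q)$ is within $\epsilon$ of $A_0$. By the triangle inequality,
\[
d(f(x),y)-2\epsilon\ \leq\ \max_{c\in A_0}\,|d(f(x),c)-d(y,c)|\ \leq\ d(f(x),y).
\]
For each $c\in A_0$, the continuous function $q\mapsto d(g(q),c)$ on $Q$ is a uniform limit of continuous $[0,1]$-valued functions of finitely many coordinates. Composing with $\delta$ shows that $d(f(x),c)$ is a uniform limit of formulae over $A$. The same is then true of the displayed maximum and, as $\epsilon$ is arbitrary, of $d(f(x),y)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with Applications to Algebra and Analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

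\bibitem{CT} G. Conant and C. Terry, \emph{Model theoretic properties of the Urysohn sphere}, Ann. Pure Appl. Logic \textbf{167} (2016), 49--72. arXiv:1401.2132.

\bibitem{EG} C. Ealy and I. Goldbring, \emph{Thorn-forking in continuous logic}, J. Symbolic Logic \textbf{77} (2012), 63--93. arXiv:0911.3446.

\bibitem{Gold} I. Goldbring, \emph{Definable functions in Urysohn's metric space}, Illinois J. Math. \textbf{55} (2011), 1423--1435. arXiv:1001.4999.

\bibitem{Ib} T. Ibarluc\'ia, \emph{The dynamical hierarchy for Roelcke precompact Polish groups}, Israel J. Math. \textbf{215} (2016), 965--1009. arXiv:1405.4613.

\bibitem{Usvy} A. Usvyatsov, \emph{Generic separable metric structures}, Topology Appl. \textbf{155} (2008), 1607--1617. arXiv:0802.0156.

\end{thebibliography}

\end{document}
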